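\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,geometry,cite,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\CC}{\mathbb C_3}
\newcommand{\cF}{\mathcal F}

\title{A Short Proof of the Characterization of\\ Circular Triangle-Free Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Bodirsky and Guzm\'an-Pro showed that a countable graph embeds into the generic circular
triangle-free graph $\CC$ if and only if it is $\{K_3, K_1+2K_2, K_1+C_5, C_6\}$-free. We give a
short, self-contained proof. The neighbourhood of a vertex of minimum degree is one class of a
$3$-colouring, and a topological sort turns this colouring into positions on the circle. The
argument needs neither Pach's classification theorem nor any model theory. It also leads to a list
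of four axioms for the first-order theory of $\CC$, and to a brief proof that the expansion of
$\CC$ by betweenness and separation is homogeneous.
\end{abstract}

\section{Introduction}

The \textit{circular chromatic number} $\chi_c(G)$, introduced by Vince~\cite{Vince}, measures how
short a circle can be if the vertices of $G$ are to be placed on it with adjacent vertices at
distance at least $1$; see Zhu's survey~\cite{Zhu}. Brandt~\cite{Brandt} described the finite graphs
with $\chi_c(G)<3$ through their maximal triangle-free supergraphs. More recently, Bodirsky and
Guzm\'an-Pro~\cite{BG} studied them as the finite graphs with a homomorphism to a single infinite
graph, the \textit{generic circular triangle-free graph} $\CC$.

We scale the circle to be $\mathbb R/3\mathbb Z$. The vertices of $\CC$ then form a countable dense
set with no two points at distance exactly $1$, and two vertices are adjacent when their distance
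exceeds $1$. (In~\cite{BG} distance exactly $1$ is avoided by using rational angles. Our proofs work
for every such set.) Throughout, we write
\[
\cF:=\{K_3,~K_1+2K_2,~K_1+C_5,~C_6\}.
\]

\begin{theorem}[\cite{BG}]\label{thm:main}
A countable graph embeds into $\CC$ if and only if it is $\cF$-free.
\end{theorem}

The proof in~\cite{BG} has two stages. For finite graphs, six lemmas enlarge an $\cF$-free graph to
one that is also maximal triangle-free. Pach's classification~\cite{Pach} of the triangle-free graphs
whose independent sets have common neighbours is then applied; for another proof of that
classification see Brouwer~\cite{Brouwer}. The countable case is derived from the
$\omega$-categoricity of $\CC$, which rests on a system of thirty-five axioms.

The closest earlier work is written in a different language. Alecu, Lozin, de Werra, and
Zamaraev~\cite{ALWZ} showed that the finite $\cF$-free graphs are the $3$-letter graphs with decoder
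$\{(a,b),(b,c),(c,a)\}$. By Lemma~\ref{lem:circle} below, their result is equivalent to the finite
case of Theorem~\ref{thm:main}. They first prove that these letter graphs are the graphs with a
\textit{nice} partition into three independent sets~\cite[Theorem 5]{ALWZ}. They then construct such
a partition by a case analysis, which starts from an induced $C_5$ or an induced $2K_2$ and examines
how the other vertices attach to it~\cite[Theorem 7]{ALWZ}.

\medskip
\textbf{Contributions.} We give a short proof of Theorem~\ref{thm:main}. We take the notion of a nice
partition from~\cite{ALWZ}, but we use no result of~\cite{ALWZ}, \cite{BG}, or~\cite{Pach}. The new
step is Lemma~\ref{lem:colouring}, where one construction replaces the case analysis. If $v$ has
minimum degree, then $N(v)$ and the two sides of the bipartite graph $G-N(v)$ form a nice partition.
To verify this we exhibit one $K_1+2K_2$ and one $C_6$. The passage from the partition to the circle
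is a shortest-cycle argument, which applies to infinite graphs as it stands. The only outside facts
needed are K\H{o}nig's infinity lemma and the existence of linear extensions of partial orders.

We also reverse the order of deduction in~\cite{BG}, and obtain the finite axiomatizability of $\CC$
\emph{from} Theorem~\ref{thm:main}. This allows a different list of only four axioms, all in the
language of graphs (Theorem~\ref{thm:ax}). Finally, we reprove the homogeneity theorem of~\cite{BG}
(Theorem~\ref{thm:homogeneous}).

Section~\ref{sec:prelim} collects definitions. Section~\ref{sec:circular} contains the whole proof of
Theorem~\ref{thm:main}, and Section~\ref{sec:ax} contains the model-theoretic consequences.

\section{Preliminaries}\label{sec:prelim}

\subsection{Graphs}

Graphs are simple, non-empty, and finite or countably infinite. We write $N(v)$ for the neighbourhood
of $v$, $G[U]$ for the subgraph induced by $U$, and $G+H$ for the disjoint union. An
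\textit{embedding} is an isomorphism onto an induced subgraph, and $G$ is \textit{$\cF$-free} if no
member of $\cF$ embeds into $G$. A \textit{full-homomorphism} is a map, not necessarily injective,
that preserves adjacency and non-adjacency. The \textit{circular complete graph} $K_{3k-1,k}$ has
vertex set $\mathbb Z_{3k-1}$, with $i$ adjacent to $j$ when $j-i\in\{k,\dots,2k-1\}$.

\subsection{Letterings and nice colourings}

A \textit{lettering} of $G$ consists of a map $c\colon V(G)\to\mathbb Z_3$ and a linear order $<$ on
$V(G)$ such that
\[
\text{for all } x<y:\qquad xy\in E(G)\iff c(y)=c(x)+1.
\]
The finite graphs with a lettering are the letter graphs, in the sense of
Petkov\v{s}ek~\cite{Petkovsek}, for the decoder mentioned in the introduction. Note that $c$ is a
proper colouring.

Following~\cite{ALWZ}, we call a proper colouring $c\colon V(G)\to\mathbb Z_3$ \textit{nice} if
\begin{itemize}
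  \item[\textbf{N1}] no three vertices of distinct colours form a triangle or an independent set, and
  \item[\textbf{N2}] no induced $2K_2$ uses only two colours.
\end{itemize}
Colour classes are allowed to be empty.

\section{Circular triangle-free graphs}\label{sec:circular}

We first translate embeddings into letterings, and letterings into nice colourings. The first
translation cuts the circle into three equal arcs and superimposes them. This device is familiar from
the study of the homogeneous digraph $\mathbf S(3)$; see, e.g.,~\cite{NVT}.

\begin{lemma}\label{lem:circle}
For every vertex $v$ of $\CC$ there is a lettering of $\CC$ in which $N(v)$ is a colour class.
Conversely, every countable graph with a lettering embeds into $\CC$.
\end{lemma}
\begin{proof}
Two points of $\mathbb R/3\mathbb Z$ are at distance more than $1$ exactly when their difference lies
in $(1,2)$. Hence, for $i,j\in\mathbb Z_3$ and $0\le s<t<1$,
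\begin{equation}\label{eq:distance}
i+s \text{ and } j+t \text{ are at distance more than } 1\iff j=i+1.
\end{equation}
Write each vertex of $\CC$ as $x=v+c(x)+t(x)$ with $c(x)\in\mathbb Z_3$ and $t(x)\in[0,1)$. The map
$t$ is injective, as no two vertices are at distance $1$. By~\eqref{eq:distance}, the colouring $c$ and
the order given by $t$ form a lettering. In it, $v$ is the least element and has colour $0$, so $N(v)$
is the class of colour $1$.

Conversely, let $(c,<)$ be a lettering of a countable graph $G$. Going through the vertices one at a
time, choose $t(x)\in(0,1)$ so that $t$ is strictly increasing and $c(x)+t(x)\in V(\CC)$. This is
possible because the earlier choices leave a non-empty open interval for $t(x)$, and $V(\CC)$ is
dense. By~\eqref{eq:distance}, the map $x\mapsto c(x)+t(x)$ is an embedding.
\end{proof}

For finite graphs the next lemma is~\cite[Theorem 5]{ALWZ}. We prove it by the standard argument on
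shortest cycles in multipartite tournaments.

\begin{lemma}\label{lem:order}
A proper colouring $c\colon V(G)\to\mathbb Z_3$ is part of a lettering if and only if it is nice.
\end{lemma}
\begin{proof}
Define a digraph $D$ on $V(G)$ as follows. Whenever $c(y)=c(x)+1$, add the arc $x\to y$ if
$xy\in E(G)$, and the arc $y\to x$ otherwise. Any two vertices of different colours are thus joined by
exactly one arc. A linear order forms a lettering with $c$ exactly when all arcs point upwards. Since
partial orders have linear extensions, such an order exists if and only if $D$ has no directed cycle.

The violations of \textbf{N1} are precisely the directed $3$-cycles of $D$, and the violations of
\textbf{N2} are precisely its two-coloured directed $4$-cycles. So it suffices to show that a
shortest directed cycle $u_1\dots u_m$ with $m\ge4$ is a two-coloured $4$-cycle. A chord in either
direction would give a shorter directed cycle, so non-consecutive vertices have the same colour. Thus
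$c(u_2)=c(u_4)$ and $c(u_1)=c(u_3)\neq c(u_4)$. In particular, $u_1$ and $u_4$ are consecutive, and
$m=4$.
\end{proof}

\begin{lemma}\label{lem:necessity}
The graph $\CC$ is $\cF$-free.
\end{lemma}
\begin{proof}
Let $v$ be any vertex. By Lemmas~\ref{lem:circle} and~\ref{lem:order}, there is a nice colouring in
which $N(v)$ is a colour class. As $N(v)$ is independent, $v$ lies in no triangle. Only two colours
occur outside $N(v)$, so $v$ is not the isolated vertex of an induced $K_1+C_5$ or, by \textbf{N2}, of
an induced $K_1+2K_2$. Finally, in an induced $6$-cycle $v\,x_1\,y_1\,z\,y_2\,x_2$, the path $y_1zy_2$
would lie outside $N(v)$. Then $y_1$ and $y_2$ would have the same colour, and the edges $x_1y_1$ and
$x_2y_2$ would violate \textbf{N2}.
\end{proof}

\subsection{The colouring lemma}

The proof of Lemma~\ref{lem:necessity} suggests looking for a nice colouring with a neighbourhood
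$N(v)$ as one of its classes. The graph $G-N(v)$ is bipartite, and the difficulty is to decide on which
side each of its isolated vertices belongs. If $v$ has minimum degree, these vertices all have the same
neighbourhood as $v$, and the decision does not matter.

\begin{lemma}\label{lem:colouring}
Every finite $\cF$-free graph $G$ has a nice colouring.
\end{lemma}
\begin{proof}
Let $v$ be a vertex of minimum degree, and put
\[
X:=N(v),\qquad T:=\{u\in V(G)\colon N(u)=X\},\qquad M:=V(G)\setminus(X\cup T).
\]
Every vertex $u\in M$ has a neighbour in $M$. Otherwise $N(u)\subseteq X$, and the choice of $v$ would
give $u\in T$. Since $v$ lies outside $M$ and has no neighbour in it, $G[M]$ is
$\{K_3,2K_2,C_5\}$-free. Cycles of length at least $7$ contain an induced $2K_2$, so $G[M]$ has no
induced odd cycle. It is therefore bipartite, say with sides $Y$ and $Z$.

We claim that the independent sets $X$, $Y$, and $Z\cup T$ are the classes of a nice colouring. A
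vertex of $T$ is adjacent to all of $X$ and to nothing else. Hence it lies in no three-coloured
independent set and in no two-coloured induced $2K_2$. As $G$ has no triangle and $G[M]$ has no induced
$2K_2$, only two configurations remain to be excluded, up to exchanging $Y$ and $Z$.

\smallskip
\textit{An independent set $\{x,y,z\}$ with $x\in X$, $y\in Y$, $z\in Z$.} Choose a neighbour $z'\in Z$
of $y$ and a neighbour $y'\in Y$ of $z$. The edges $yz'$ and $y'z$ do not form an induced $2K_2$, so
$y'z'$ is an edge. Hence $x$ is non-adjacent to one of $y'$ and $z'$, by symmetry to $y'$. Now the
vertex $y$ and the edges $vx$ and $y'z$ form an induced $K_1+2K_2$, a contradiction.

\smallskip
\textit{An induced $2K_2$ with edges $x_1y_1$ and $x_2y_2$, where $x_1,x_2\in X$ and $y_1,y_2\in Y$.}
Both $y_1$ and $y_2$ have neighbours in $Z$. Since $G[M]$ is $2K_2$-free, they have a common neighbour
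$z\in Z$. As $G$ has no triangle, $z$ is adjacent to neither $x_1$ nor $x_2$. So
$v\,x_1\,y_1\,z\,y_2\,x_2$ is an induced $C_6$, a contradiction.
\end{proof}

\subsection{The structural characterization}

We can now prove Theorem~\ref{thm:main}, in the following form.

\begin{theorem}\label{thm:equivalences}
For a countable graph $G$, the following are equivalent.
\begin{enumerate}
  \item $G$ embeds into $\CC$.
  \item $G$ is $\cF$-free.
  \item $G$ has a nice colouring.
  \item $G$ has a lettering.
\end{enumerate}
\end{theorem}
\begin{proof}
The implications $1\Rightarrow2$, $3\Rightarrow4$, and $4\Rightarrow1$ follow from
Lemmas~\ref{lem:necessity}, \ref{lem:order}, and~\ref{lem:circle}, respectively. For finite $G$, the
implication $2\Rightarrow3$ is Lemma~\ref{lem:colouring}. If $V(G)=\{v_1,v_2,\dots\}$ is infinite, then
by the same lemma the nice colourings of the graphs $G[\{v_1,\dots,v_n\}]$ form an infinite, finitely
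branching tree under restriction. By K\H{o}nig's lemma this tree has an infinite branch. The union of
the branch is a nice colouring of $G$, because any violation involves at most four vertices.
\end{proof}

The finite version of the theorem in~\cite{BG} lists two further equivalent conditions. They follow
from the well-known description of $K_{3k-1,k}$ by residues modulo $3$, which appears for instance
in~\cite{Brouwer}.

\begin{corollary}\label{cor:andrasfai}
For a finite graph $G$, the following are equivalent.
\begin{enumerate}
  \item $G$ is $\cF$-free.
  \item $G$ embeds into $K_{3k-1,k}$ for some $k\ge1$.
  \item $G$ has a full-homomorphism to $K_{3k-1,k}$ for some $k\ge1$.
\end{enumerate}
\end{corollary}
\begin{proof}
Let $\Gamma_k$ be the graph on $\{0,\dots,3k-2\}$ lettered by the usual order and the residues modulo
$3$. Multiplication by $k$ permutes $\mathbb Z_{3k-1}$ and sends $3s+1$ to $k+s$, so it is an
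isomorphism from $\Gamma_k$ to $K_{3k-1,k}$. If $G$ is $\cF$-free, it has a lettering $(c,<)$, say with
$x_0<\dots<x_{n-1}$ and colours in $\{0,1,2\}$. Then $x_j\mapsto 3j+c(x_j)$ embeds $G$ into
$\Gamma_{n+1}$. This proves $1\Rightarrow2$, and $2\Rightarrow3$ is trivial.

For $3\Rightarrow1$, note that $\Gamma_k$ is $\cF$-free by Theorem~\ref{thm:equivalences}. No member of
$\cF$ has two vertices with the same neighbourhood, so a full-homomorphism from a member of $\cF$ to
$\Gamma_k$ would be an embedding.
\end{proof}

\section{Axiomatization}\label{sec:ax}

Call a $\mathbb Z_3$-coloured linear order \textit{shuffled} if it has at least two elements and every
colour occurs strictly between any two of its elements. We use the coloured form of Cantor's
back-and-forth argument.

\begin{observation}\label{obs:cantor}
Let $P$ and $Q$ be countable shuffled orders without greatest elements, and let $f$ be a colour- and
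order-preserving bijection between finite subsets of $P$ and $Q$. Suppose that neither order has a
least element, or that both do and $f$ maps one to the other. Then $f$ extends to an isomorphism from
$P$ to $Q$.
\end{observation}
\begin{proof}
Add the elements of $P$ and of $Q$ alternately. Each new element lies in an interval determined by
those already matched, and the corresponding interval on the other side contains every colour.
\end{proof}

\subsection{Four axioms}

Each of the following properties of a graph is expressed by one first-order sentence.
\begin{itemize}
  \item[\textbf{A1}] The graph is $\cF$-free.
  \item[\textbf{A2}] Distinct vertices have distinct neighbourhoods.
  \item[\textbf{A3}] Any two non-adjacent (possibly equal) vertices have a common neighbour.
  \item[\textbf{A4}] Every edge lies in an induced $2K_2$.
\end{itemize}

\begin{lemma}\label{lem:shuffled}
Every lettering $(c,<)$ of a graph satisfying \textbf{A2}--\textbf{A4} is shuffled.
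\end{lemma}
\begin{proof}
By \textbf{A3} there are at least two vertices. Given $x<y$, we first find $z$ with $x<z<y$ and
$c(z)\notin\{c(x),c(y)\}$.
\begin{itemize}
  \item If $c(y)=c(x)$, use \textbf{A2} to choose $z$ adjacent to exactly one of $x$ and $y$.
  \item If $c(y)=c(x)-1$, then $x$ and $y$ are non-adjacent. Use \textbf{A3} to choose a common
  neighbour $z$.
  \item If $c(y)=c(x)+1$, then $xy$ is an edge, and it lies in an induced $2K_2$ by \textbf{A4}. By
  \textbf{N2}, this $2K_2$ has a vertex $z$ of the third colour, which is adjacent to neither $x$ nor $y$.
\end{itemize}
In each case $c(z)\notin\{c(x),c(y)\}$, and the definition of a lettering forces $x<z<y$. If
$c(x)\ne c(y)$, then repeating this step for $x<z$ and for $z<y$ produces the other two colours. If
$c(x)=c(y)$, apply the previous sentence to $x<z$.
\end{proof}

\begin{theorem}\label{thm:ax}
A countable graph satisfies \textbf{A1}--\textbf{A4} if and only if it is isomorphic to $\CC$. Hence
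$\CC$ is $\omega$-categorical, and these axioms, with the axioms for graphs, axiomatize its first-order
theory.
\end{theorem}
\begin{proof}
The graph $\CC$ satisfies \textbf{A1} by Lemma~\ref{lem:necessity}. It satisfies \textbf{A2} and
\textbf{A3} because $V(\CC)$ is dense and $N(x)$ consists of the vertices in the arc $(x+1,x+2)$. For
\textbf{A4}, given an edge $xy$, take vertices close to the midpoints of the two arcs between $x$ and $y$.

Now let $G$ be a countable graph satisfying the axioms. It has a lettering by
Theorem~\ref{thm:equivalences}, and the order is dense by Lemma~\ref{lem:shuffled}. A countable dense
order has a gap, so we can split $V(G)$ into non-empty sets $L<R$ such that $L$ has no greatest and $R$
has no least element. Move $L$ above $R$ and subtract $1$ from all colours in $L$. The result is again a
lettering of $G$, since for $x\in L$ and $y\in R$ the equations $c(y)=c(x)+1$ and $c(x)-1=c(y)+1$ are
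equivalent in $\mathbb Z_3$. This lettering has no endpoints, and it is shuffled by
Lemma~\ref{lem:shuffled}. By Observation~\ref{obs:cantor} it is unique up to isomorphism, and a
lettering determines its graph. So all countable models of the axioms are isomorphic. The last assertion
follows by the L\"owenheim--Skolem theorem.
\end{proof}

\subsection{Homogeneity}

We recall two relations on distinct vertices of $\CC$ from~\cite{BG}. The \textit{betweenness} relation
$B(x,y,z)$ holds when $x$ and $z$ are non-adjacent and $y$ lies on the shorter arc between them. The
\textit{separation} relation $S(x,y,z,w)$ holds when $y$ and $w$ lie on different arcs between $x$ and
$z$.

\begin{theorem}[\cite{BG}]\label{thm:homogeneous}
Every isomorphism $f\colon U\to U'$ between finite substructures of $(\CC,B,S)$ extends to an
automorphism of $(\CC,B,S)$.
\end{theorem}
\begin{proof}
Fix $v\in U$, and let $P$ be the lettering of $\CC$ based at $v$ from the proof of
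Lemma~\ref{lem:circle}. Let $Q$ be the lettering based at $f(v)$, constructed with respect to an
orientation of the circle that we are free to choose. Both are shuffled and have no greatest element,
and their least elements are $v$ and $f(v)$. We show that, for a suitable orientation, $f$ preserves
colours and order.

If $|U|\le2$, this is clear, since reversing the orientation exchanges the colours $0$ and $2$ on all
vertices other than $f(v)$. Let $|U|\ge3$. Two points of $U$ are consecutive on the circle exactly when
they separate no other two, so $f$ preserves or reverses the cyclic order. Choose the orientation so
that it is preserved. Colour $1$ is preserved because it means adjacency to the base point. Let
$u\in U\setminus\{v\}$ be non-adjacent to $v$, and pick a third vertex $w\in U$. Then $u$ has colour $0$
exactly when the forward arc from $v$ to $u$ is the shorter one. This happens exactly when the statements
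``$w$ lies on that arc'' and $B(v,w,u)$ have the same truth value. Hence $f$ preserves all colours. It
also preserves the order, which is determined by adjacency for vertices of different colours, and by the
cyclic order read from the base point for vertices of the same colour.

By Observation~\ref{obs:cantor}, $f$ extends to an isomorphism $g$ from $P$ to $Q$, and $g$ is an
automorphism of the graph $\CC$. Read from the base point, the circle lists the colour classes $0,1,2$ in
turn, each in increasing order. So $g$ preserves $S$. It also preserves $B$, because $B(x,y,z)$ holds if
and only if $x$ and $z$ are non-adjacent and $S(x,y,z,w)$ holds for some neighbour $w$ of $x$.
\end{proof}

\end{document}
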